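# Exact Crossover of the Curie Law in the Dilute Depleted Spin Ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin-1/2 two-leg Heisenberg ladder with random nonmagnetic impurities of concentration $x$ is treated rigorously for leg coupling below half the rung coupling $J_\perp$. Let $\xi$ be the correlation length of the pure ladder. For $x\to0$ at fixed $t=x\xi\ln(J_\perp/T)$ we prove that $T\chi/x\to(3-u)/[12(1+u)]$, where $t=-u-2\ln(1-u)$. This is the entire crossover between the Curie constants $x/4$ and $x/12$. The entropy is also obtained exactly, and the staggered susceptibility is of order $xT^{-1-x\xi}$. No effective model is assumed: the interactions between impurity spins, including all many-body terms, are derived from the ladder Hamiltonian.

**KEYWORDS:** spin ladder, nonmagnetic impurity, Curie law, crossover, loop representation, randomness

---

A few nonmagnetic impurities completely change the low-temperature magnetism of a gapped spin ladder, as is seen in Zn-doped SrCu$_2$O$_3$. Sigrist and Furusaki [1] argued that each vacancy frees a spin 1/2, and that these spins have exponentially decaying couplings of random sign. They concluded that the Curie constant falls from $x/4$ to $x/12$ on cooling. By quantum Monte Carlo simulation, Iino and Imada [2] found Curie constants between these values, a small residual entropy, and a crossover near $x=0.04$. Their staggered susceptibility grew more slowly than $1/T$, whereas Nagaosa *et al.* [3] predicted a faster divergence. Further simulations [4] and numerical renormalization [5] followed. Lavarélo, Roux and Laflorencie [6] refined the Curie constant at $T=0$, computed the pair interaction, and obtained the temperature dependence numerically, with approximate descriptions of its two ends. At $T>0$ the analytic results of these works rest on an assumed effective model.

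In this paper we derive the whole crossover from the microscopic Hamiltonian. The main step is to show that the exchange between impurity spins decays exactly at the rate $1/\xi$, and that every many-body term obeys a bound with the same rate. The result is a limit theorem for $x\to0$. It requires a leg coupling below half the rung coupling, so it does not cover the isotropic ladder simulated in [2].

The model is
$$H=\sum_j \mathbf S_{j,1}\cdot\mathbf S_{j,2}+J\sum_{j,a}\mathbf S_{j,a}\cdot\mathbf S_{j+1,a},\qquad 0<J<\tfrac12,$$
on an open ladder of $L$ rungs, with each site removed independently with probability $x$. For a site $i=(j,a)$ put $\varepsilon_i=(-1)^{j+a}$. Define
$$M=\sum_i S^z_i,\qquad N=\sum_i\varepsilon_iS_i^z,\qquad (X,X)=\frac1\beta\int_0^\beta\langle X(\tau)X\rangle\,d\tau .$$
Then $T\chi$, $T\chi_{\rm st}$ and $s$ are the disorder averages of $(M,M)$, $(N,N)$ and the entropy, divided by $2L$, as $L\to\infty$. These limits exist because empty rungs break the ladder into independent pieces. The length $\xi$ is the decay length of the equal-time spin correlation of the pure ground state (Lemma 3).

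**Theorem.** *Fix $t>0$ and define $u\in(0,1)$ by*
$$t=-u-2\ln(1-u).\tag{1}$$
*If $x\to0$ and $x\xi\ln(1/T)\to t$, then*
$$\frac{T\chi}{x}\to\frac{3-u}{12(1+u)},\qquad \frac sx\to\frac{(1-u)^3}{1+u}\sum_{w\ge1}u^{w-1}\ln(w+1).\tag{2}$$
*Moreover, with $c,C>0$ depending only on $J$,*
$$c\,e^{t}\le\liminf\frac{T\chi_{\rm st}}x\le\limsup\frac{T\chi_{\rm st}}x\le C\,e^{t}.\tag{3}$$

We use the loop representation of Aizenman and Nachtergaele [7]. On each bond $e$, *links* are placed on the time circle of length $\beta$ by a Poisson process of intensity $J_e/2$. A link joins the two world lines below it to each other, and likewise the two above it. Configurations are reweighted by $2^{\#\text{loops}}$. Each loop carries an independent fair value $\pm\frac12$ of $\varepsilon_iS_i^z$, so
$$\varepsilon_i\varepsilon_k\langle S^z_i(\tau)S^z_k(\tau')\rangle=\tfrac14\,\mathbb P\big[(i,\tau)\text{ and }(k,\tau')\text{ lie on one loop}\big].\tag{4}$$
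Given all other links, a link has intensity $J_e$ if its ends lie on one loop, and $J_e/4$ otherwise. We allow leg couplings to be reduced, or switched off for some time.

Collapse each rung to a vertical line. A rung link *cuts* this line, and a leg link is a *bridge* between neighbouring lines. The connected components are *clusters*, and every loop lies in one cluster. A *dual path* avoids bridges and crosses lines only at cuts. A rung with one vacancy is never cut, and we call it a *spin line*. A region is *clean* if it meets no spin line whose couplings are switched on.

Let $\phi$ be the continuum random-cluster measure with cluster weight 4, cut intensity $1/4$ and bridge intensity $2J$. In $\phi$, a bridge has conditional intensity $J/2$ between different clusters and $2J$ otherwise. A cut has conditional intensity 1 if it splits a cluster and $1/4$ otherwise.

In the ladder, different clusters contain different loops, and the two world lines at a splitting point belong to one loop. So its bridge intensities are never larger than those of $\phi$, and its cut intensities never smaller. By Holley's inequality, the ladder in a clean region is dominated by $\phi$ with wired boundary, whatever happens outside. (For a single chain the relation to weight 4 is an identity [7].)

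We quote two facts for weight 4 from Theorem 1.5 of [8].

- If the ratio of bridge to cut intensity is below 4, the infinite-volume two-point connectivity decays exponentially.
- At ratio 4, rectangles of any fixed aspect ratio are crossed horizontally with probability bounded below, under free boundary conditions at a distance comparable to their height.

Our ratio is $8J<4$, and this is the only use of $J<1/2$. By self-duality and monotonicity, the second fact holds in $\phi$ for dual crossings under wired conditions.

**Lemma 1.** *Let $\Lambda$ be a space-time rectangle or a band around the time circle, and let $\Lambda^+$ be its $\ell$-neighbourhood. Suppose that the frame $\Lambda^+\setminus\Lambda$ is clean and has area $v$. Put $\theta=Cve^{-c\ell}$.*

*(a) Whatever the links off the frame, dual circuits in it separate $\Lambda$ from the exterior with probability at least $1-\theta$. This also holds in the dominating configuration.*

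*(b) Changing the links or the lattice outside $\Lambda^+$ changes the law in $\Lambda$ by at most $\theta$ in total variation.*

*(c) For small $\theta$, such a change alters the probability of any event in $\Lambda$ by at most a factor 2.*

*Proof.* (a) Let $E$ be an increasing event in a rectangle. Suppose that a surrounding frame contains a dual circuit with conditional probability at least $p$. Conditioning on the outermost circuit gives $\phi^{\rm wired}(E)\le\phi(E)/p$.

First let $E$ be the horizontal crossing of a $\rho n\times n$ rectangle. Two horizontal dual crossings and two bridge-free vertical segments form a circuit, so $p\ge c(\rho)e^{-Cn}$ with $C$ independent of $\rho$. Since $\phi(E)\le Cn^2e^{-c\rho n}$, we get $\phi^{\rm wired}(E)\to0$ for a large fixed $\rho$. Such rectangles therefore have vertical dual crossings with high probability.

Using these crossings in place of the segments, the FKG inequality gives $p\ge c$ for a sufficiently wide frame of size $O(n)$. Hence a unit box is connected to distance $n$ with probability at most $Ce^{-cn}$, even under wired conditions. A union bound along the middle of the frame proves (a).

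(b) We use a disagreement coupling, as in [9]. It is constructed in the Trotter discretization, and the bound passes to the continuum limit. Reveal two ladder configurations and a common dominating one, edge by edge, along the dominating cluster of the exterior. With probability at least $1-\theta$ this stops inside the frame. The unexplored part is then bounded by cuts and absent bridges in both ladders, so it has the same law in both.

(c) This is a case of Alexander's ratio mixing [10]. Let $W(\eta,\zeta)$ be the weight of an exterior $\eta$ and an interior $\zeta$, integrated over the frame. Take two choices of each. The same coupling, started from both sides, shows that the four conditional laws of the middle third of the frame are $\theta$-close. So some configuration of the middle third contains separating circuits and has its four densities equal up to factors $1+O(\theta)$. Given that configuration, the weight is a function of $\eta$ times a function of $\zeta$. Therefore
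$$\frac{W(\eta,\zeta)W(\eta',\zeta')}{W(\eta,\zeta')W(\eta',\zeta)}=1+O(\theta),$$
which gives (c). ∎

Let $Q$ project on the product of the ground states of the vacancy-free segments. Each of these is a unique singlet [11]. Write $Z={\rm Tr}\,e^{-\beta H}$, and let $E_0$ be the ground energy.

**Lemma 2.** *(a) Sever a ladder in the middle of a vacancy-free stretch of length $2\ell\le\beta$. Then, for a constant $f=f(J)$,*
$$\ln Z=\ln Z_{\rm left}+\ln Z_{\rm right}+\beta f+O(\beta e^{-c\ell}).$$

*(b) If $L\le\beta/4$ and $n\ge1$ rungs contain vacancies, then*
$$\langle Q\rangle\ge e^{-Cn},\qquad Ze^{\beta E_0}\le e^{Cn},\qquad (M,M),\,(N,N)\le Cn^2+CL/\beta .$$

*Proof.* (a) Multiply the two severed couplings by $y\in[0,1]$. Then $\beta^{-1}\partial_y\ln Z$ is a local correlation. By Lemma 1(a,b), it is within $Ce^{-c\ell}$ of its value for an infinite pure ladder at $T=0$ with the same two weakened bonds. Integrate over $y$.

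(b) Let $H_0$ be the Hamiltonian of the segments minus its ground energy. The weight ${\rm Tr}\,e^{-\beta'H_0}e^{-\beta H}$ is a loop model in which the spin lines are decoupled during an extra time $\beta'$. We have
$$\ln\langle Q\rangle=-\int_0^\infty\langle H_0\rangle_{\beta'}\,d\beta' .$$
Evaluate $H_0$ in the middle of the extra time. By Lemma 1, a bond at distance $\rho$ from the vacancies differs from its ground-state value for $H_0$ by at most $Ce^{-c\max(\rho,\beta')}$. Summing and integrating gives the first bound. The second follows because $Q$ has rank at most $2^n$.

By (4), $(M,M)$ and $(N,N)$ are at most $\mathbb E\sum_\gamma|\gamma|^2/4\beta^2$, where $|\gamma|$ is the vertical length of a loop. A site at distance $\rho$ from the vacancies belongs to a spin-line cluster with probability at most $Ce^{-c\rho}$. So the number of such sites at a given time has second moment at most $Cn^2$. Given the spin-line clusters, the rest has free boundary and is dominated by $\phi$. Its clusters have exponential tails and contribute at most $CL/\beta$. ∎

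In the infinite pure ladder let $G(r)$, for odd $r$, be the probability in (4) for two points on one leg at equal times and distance $r$. For even $r$ put $G(r)=\sqrt{G(r-1)G(r+1)}$. Let $R$ be large. Let $X_r$ be the event that an arc of a loop crosses a given rectangle of width $r$ and height $R^2$ horizontally.

**Lemma 3.** *There is $\xi\in(0,\infty)$ with $G(r)=e^{-r/\xi+o(r)}$, and $c\le G(r+1)/G(r)\le1$. For $3\le r=O(R)$,*
$$c\,G(r)\le\mathbb P(X_r)\le CR^4G(r).$$

*Proof.* By reflection positivity between two rungs [12], the correlation (4) between a point and the mirror image of another is a positive semidefinite kernel. Hence $G$ is log-convex, and any two points $r$ rungs apart lie on one loop with probability at most $G(r)$. Since $G$ is positive and decays exponentially, the first claims follow.

A loop through two points at distance $r$ or $r+1$ contains a crossing arc. It reaches time distance $R^2/2$ with probability only $e^{-cR^2}$. This gives the lower bound.

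A minimal crossing arc runs between a bridge in the first column and one in the last. Deleting these two bridges leaves their inner ends on one loop. Intensities are at most $J$, so $\mathbb P(X_r)\le(2JR^2)^2G(r-2)$. ∎

We first consider impurities at fixed positions, beginning with a single one. From now on $\ell=\ln^2R$.

**Lemma 4.** *An open ladder of length $O(R)$ with one vacancy has a gap of at least $e^{-C\ell^2}$ above its ground doublet.*

*Proof.* A *barrier* is a path between the two ends of the ladder that is dual except for one crossing of the spin line. Consider a slab of height $3\ell$ in the dominating configuration, with the spin line wired. By Lemma 1(a), with high probability dual paths run from both ends to within $\ell+1$ of the spin line. They extend to a barrier if the central rungs have no bridge in the slab and at least one cut each. By FKG, a barrier has conditional probability at least $e^{-C\ell^2}$. An interval of length $\tau/8$ thus lacks one with probability at most $\theta_\tau=C\exp(-\tau e^{-C\ell^2})$.

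Run the coupling of Lemma 1(b) upward from time $-\tau/4$, with one change. The exploration never climbs the spin line, and on touching it takes in the part below. It cannot pass a barrier. Do the same downward from $\tau/4$. If both explorations stop, the unexplored part is attached to the rest by just two world lines, which the rest must join. So the law in $[-\tau/8,\tau/8]$ is independent of the exterior up to $O(\theta_\tau)$.

Let $f$ be a function of the $S_i^z$ that is even under the global spin flip. Suppose that barriers occur in $[-\tau/8,0]$ and $[0,\tau/8]$. Then the conditional mean of $f(0)$ given the links depends only on those in $[-\tau/8,\tau/8]$. Also, at most one loop meets both times $0$ and $\tau$. By evenness, $f(0)$ and $f(\tau)$ are conditionally uncorrelated. Their covariance is therefore $O(\theta_\tau)$.

Now let $\beta\to\infty$. By [11] the ground state is a doublet, and its member $\psi$ with $M=\frac12$ has no vanishing component in that sector. The vectors $f\psi$ span the sector, which meets every multiplet. The spectral theorem gives the gap. ∎

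To treat several impurities, take a chain of spins of sizes $|w_k|/2$, with $w_k\in\mathbb Z\setminus\{0\}$. The spacing between spins $g$ and $g+1$ has the label $g$. For a set $F$ of spacings, let $\mathcal A_F$ be the algebra of rotation-invariant operators that commute with $\mathbf S_1+\dots+\mathbf S_g$ for all $g\notin F$. Then $\mathcal A_\emptyset$ consists of scalars, and $\mathcal A_F\mathcal A_{F'}\subset\mathcal A_{F\cup F'}$.

Let $0<\Gamma<\min_g d_g$. A sequence of Hamiltonians, with $R\to\infty$, has *type* $(w,d,\Gamma)$ if it equals
$$\text{const}+\sum_gJ_g\,\mathbf S_g\cdot\mathbf S_{g+1}+\sum_{F\ne\emptyset}h_F,\qquad h_F\in\mathcal A_F,$$
where $|J_g|=e^{-Rd_g+o(R)}$, $\ {\rm sgn}J_g=-{\rm sgn}(w_gw_{g+1})$, $\ \|h_{\{g\}}\|=o(|J_g|)$, and
$$\|h_F\|\le\exp\Big(-R\Big[\Gamma+\sum_{g\in F}(d_g-\Gamma)\Big]+o(R)\Big).\tag{5}$$

We shall use the following *product rule*. Suppose that $\|v_F\|\le\prod_{g\in F}\eta_g$ for nonempty $F$, with $\eta=\max\eta_g\to0$. Label each product of the $v_F$ by the union of their labels. A product of $m$ factors with label $F$ has norm at most $\eta^{\max(m-|F|,0)}\prod_{F}\eta_g$. So in a series whose $m$th order has total coefficient at most $C^m$, the terms with label $F$ sum to $O(\prod_F\eta_g)$. Those with $m>|F|$ gain a factor $O(\eta)$.

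**Proposition 5.** *Take open ladders of length $O(R)$ with $n$ vacancies at spacings $r_g=\xi R(d_g+o(1))$, where $n$ and $d_g>0$ are fixed. Let $\varepsilon_k$ be the fixed sublattice sign of the spin on the $k$th depleted rung. For small $\delta>0$, all but the $2^n$ lowest levels lie above $E_0+e^{-\delta R}$. A rotation-covariant isometry from $n$ spins 1/2 onto the lowest levels gives $H$ the type $(\varepsilon,d,3\delta)$. It compresses $N$ to*
$$\sum_k\mu_k\varepsilon_kS^z_k+o(1),\qquad1\le\mu_k\le C_0(J).$$

*Proof. Step 1: counting levels.* Sever the ladder halfway between successive vacancies. Lemmas 2(a) and 4 give $Z=2^ne^{-\beta E'}(1+o(1))$ for $e^{\delta R}\le\beta\le3e^{\delta R}$, with $E'$ independent of $\beta$. For each level put $y_i=\exp[-e^{\delta R}(E_i-E')]$. Then $\sum_i y_i^p\to2^n$ for $p=1,2,3$, so $\sum_i y_i(1-y_i)^2\to0$. Exactly $2^n$ of the $y_i$ tend to 1, and the others sum to $o(1)$.

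*Step 2: upper bounds.* Let $\beta$ be $\beta_1=e^{2\delta R}$ or $\beta_2=e^{3\delta R}$. Regard $A(\beta)=Qe^{-\beta H}Q$ as an operator on the $n$ unpaired spins. Use the loop model of Lemma 2(b) with $\beta'\to\infty$, and open the spin lines outside $[0,\beta]$. Their $2n$ ends are paired by *strands*. The pairing defines a rotation-invariant operator $D$, and
$$A/{\rm Tr}A=\mathbb E[D/{\rm Tr}D].$$
Let $\mathsf F$ be the set of spacings that separate the two ends of some strand. Then $D\in\mathcal A_{\mathsf F}$, and $D=1$ if $\mathsf F=\emptyset$. If $\mathsf F=\{g\}$, then $D$ is a transposition or twice a singlet projector:
$$D=\tfrac12+2\varepsilon_g\varepsilon_{g+1}\,\mathbf S_g\cdot\mathbf S_{g+1}.\tag{6}$$

Call an event *negligible* if its probability is $o(e^{-KR})$ for every $K$. The *inner strip* of a spacing consists of its rungs at distance at least $2\ell$ from the spin lines. The following events are negligible, and we discard them:

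- a spin-line cluster extends, off the spin lines, beyond the times $[-R^2,\beta+R^2]$;
- another cluster meeting these times has diameter above $R^2$;
- an arc meeting these times has time extent above $R^2/2$ inside an inner strip.

The first two follow from exponential decay. For the third, apply Lemma 1(a) to $cR^2/\ell$ disjoint horizontal segments.

If $g\in\mathsf F$, an arc therefore crosses the inner strip of $g$ within one of $O(\beta)$ rectangles of height $R^2$. Frames in different spacings are disjoint. Lemmas 1(c) and 3 give
$$\mathbb P(\mathsf F\supset F)\le\prod_{g\in F}\beta e^{-Rd_g+o(R)}.\tag{7}$$

*Step 3: a matching lower bound.* Fix such a rectangle $\Lambda$ in spacing $g$, of width $r$, with times well inside $[0,\beta]$. Consider the following conditions.

1. An arc crosses $\Lambda$.
2. The spin-line clusters stay within $\frac13\min_h r_h$ of their lines at all times, and closer than $\ell$ during the times of $\Lambda^+$.
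3. Let $\Lambda'$ be $\Lambda$ without its two outer rungs. During the times of $\Lambda^+$, any two links outside $\Lambda'$ are at least $R^{-C_1}$ apart in time.

Condition 2 depends only on the exterior of $\Lambda^+$. It has probability $1-o(1)$ for small $\delta$, and by Lemma 1(c) this remains true given condition 1.

Given a crossing of $\Lambda'$, the links outside $\Lambda'$ have bounded intensity, so condition 3 fails with probability at most $CR^{4-C_1}$. Also $\mathbb P(X_{r-2})\le CR^4\mathbb P(X_r)$. For large $C_1$, all three conditions thus hold with probability at least $c\,\mathbb P(X_r)$.

In such a configuration $\mathsf F=\emptyset$, and the crossing arc belongs to a closed loop. Next to the bridge at each end of a minimal crossing arc, this loop occupies a site of the outer rung for a time $R^{-C_1}$. No link occurs outside $\Lambda'$ in that time. During the left interval, a lattice path of length $O(\ell)$ outside $\Lambda'$ leads from this site to strand $g$. During the right interval, another leads to strand $g+1$.

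From the curves met by these two paths, extract a sequence of distinct, successively adjacent curves running from strand $g$ to strand $g+1$. Add one link for each adjacent pair, anywhere in the corresponding interval. The intermediate loops merge into strand $g$, and the last link reconnects the two strands. The result has $\mathsf F=\{g\}$.

This operation costs a factor $R^{-O(\ell)}$ in weight, and each outcome has at most $R^{O(\ell)}$ preimages. In the outcome, strands visit the middle of spacing $g$, but only within time $R^2$ of $\Lambda^+$. Outcomes for rectangles $5R^2$ apart are therefore disjoint. Summing over these rectangles and using (7),
$$\mathbb P(\mathsf F=\{g\})=\beta e^{-Rd_g+o(R)}.\tag{8}$$

*Step 4: the Hamiltonian.* By (7), $A(\beta)$ is proportional to $1+\sum_{F\ne\emptyset}a_F(\beta)$, where $a_F\in\mathcal A_F$ is bounded by the right side of (7).

Let $\Pi$ project on the $2^n$ lowest levels, and put $V=\Pi Q$. Lemma 2(b) gives ${\rm Tr}A\ge ce^{-\beta E_0}$. By Step 1, replacing $A$ by $V^\dagger e^{-\beta H}V$ makes a relative error $O(\exp(-e^{\delta R}))$. We make this replacement and absorb the error in the term whose label contains all spacings.

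Since $A$ is close to a scalar, $V$ is invertible. Hence $W=e^{-\beta_1H/2}VA(\beta_1)^{-1/2}$ is a covariant isometry onto the lowest levels, and
$$W^\dagger HW=-\frac{\ln\big[A(\beta_1)^{-1/2}A(\beta_2)A(\beta_1)^{-1/2}\big]}{\beta_2-\beta_1}.$$
Expand in the $a_F$. The product rule gives (5) with $\Gamma=3\delta$. The leading term with label $\{g\}$ is $-a_{\{g\}}(\beta_2)/\beta_2$. By (6) and (8) it has the required form, size and sign.

Finally, insert $N$ at time $\beta_1/2$. The event $\mathsf F\neq\emptyset$ has exponentially small probability, while $\|N\|=O(R)$. When $\mathsf F=\emptyset$, closed loops average to zero. Strand $k$ contributes $\varepsilon_kS^z_k$ times its number of sites at that time. This number is at least 1, and by Lemma 1(a) its mean is at most $C_0(J)$. ∎

We can now justify the decimation rules of Ma, Dasgupta and Hu [13] and of Westerberg *et al.* [14], on the logarithmic scale. Select the smallest spacing $d_k$.

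- If $w_k+w_{k+1}\ne0$, replace the pair by one spin with $w=w_k+w_{k+1}$, and keep the other spacings.
- If $w_k+w_{k+1}=0$, remove the pair, and replace the three adjacent spacings by $d_{k-1}+d_{k+1}-d_k$. At an end of the chain, simply remove the pair and its spacings.

**Lemma 6.** *Let $H$ have type $(w,d,\Gamma)$, with a unique smallest spacing $d_k$. Then $H$ has a low-energy subspace, separated from the rest by at least $c|J_k|$, on which it has the decimated type with $\Gamma'=d_k$. The identification uses a rotation-invariant unitary $1+o(1)$.*

*Proof.* Divide by $|J_k|$ and take $J_k\mathbf S_k\cdot\mathbf S_{k+1}+h_{\{k\}}$ as the unperturbed part. Its ground multiplet has spin $|w_k+w_{k+1}|/2$.

Give every other term the label $F\setminus\{k\}$. These terms satisfy the hypothesis of the product rule with $\eta_g=e^{-R(d_g-\Gamma')+o(R)}$. By (5), those with $|F|\ge2$ have a spare factor $e^{-R(\Gamma'-\Gamma)}$.

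The Schrieffer–Wolff series [15] converges when the perturbation is small compared with the gap. Its $m$th order consists of products of $m$ perturbations and unperturbed spectral projectors, with total coefficient at most $C^m$. These projectors lie in $\mathcal A_{\{k\}}$. The product rule therefore gives (5) with $\Gamma'$.

Suppose that $w=w_k+w_{k+1}\ne0$. A term with label $F$ then projects into the algebra $\mathcal A_F$ of the new chain. For $F=\{g\}$ the first-order projection of $J_g\mathbf S_g\cdot\mathbf S_{g+1}$ dominates. By the projection theorem, $\mathbf S_k$ becomes a nonzero multiple of the new spin, with sign ${\rm sgn}(w_kw)$, and likewise $\mathbf S_{k+1}$. So the sign rule is preserved.

Suppose instead that the pair forms a singlet. On the singlet subspace the partial spins at $k-1$ and $k+1$ coincide. A term therefore commutes with the partial spin at the new spacing unless its label contains both $k-1$ and $k+1$. If it contains just one of them, we delete that index and gain a spare small factor. If it contains both, $\eta_{k-1}\eta_{k+1}$ is the factor required by (5) for the new spacing.

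For the label $\{k-1,k+1\}$, the dominant term is of second order in the nearest-neighbour couplings:
$$\tfrac23S(S+1)\,\frac{J_{k-1}J_{k+1}}{J_k}\,\mathbf S_{k-1}\cdot\mathbf S_{k+2},\qquad S=|w_k|/2 .$$
It has the required size and sign. At an end of the chain the partial spin of the pair vanishes, and its adjacent index is deleted from all labels. ∎

Let $\beta=e^{Rt+o(R)}$, and suppose that $t$ and the $d_g$ are rationally independent. Apply Proposition 5 with $\delta<t$, and then Lemma 6 until all spacings exceed $t$. The discarded levels number $e^{O(R)}$ and lie at least $e^{cR}T$ above $E_0$. The remaining levels have spread $o(T)$. Summing over the surviving spins, we obtain
$$\mathcal S_\alpha\to\sum\ln(|w|+1),\qquad(M,M)\to\sum\frac{|w|(|w|+2)}{12}.\tag{9}$$
Here $\mathcal S_\alpha=[\ln Z(\alpha\beta)-\alpha\ln Z(\beta)]/(1-\alpha)$ is the Rényi entropy, for $\alpha=\frac12$ or $2$.

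For $N$, write the projection of an original spin on a surviving one as $\mathbf S_k\mapsto\varepsilon_kc_k\mathbf S/w$. Initially $c_k=1$. Put $\kappa(w)=|w|/(|w|+2)$. By the projection theorem, a ferromagnetic merger leaves $c_k$ unchanged. An antiferromagnetic merger into $w$ multiplies it by $\kappa(w)/\kappa(w_{\rm old})$ in the larger partner, and by $\kappa(w)$ in the smaller. Each factor thus lies in $[\kappa(w),1]$.

Let $m=\sum c_k$, summed over the constituents of a surviving spin. That spin contributes $(\sum\mu_kc_k)^2(|w|+2)/(12|w|)$ to $(N,N)$. Hence
$$\tfrac1{12}\sum m^2-o(1)\le(N,N)\le\tfrac14C_0^2\sum m^2+o(1).\tag{10}$$

We turn next to randomly placed impurities, and put $R=1/(x\xi)$. As $x\to0$, the $d_g=xr_g$ become independent with density $2e^{-2d}$, and the $\varepsilon_k$ are independent fair signs. A spacing larger than $t$ stays larger than $t$, so decimation up to $t$ is well defined on the infinite chain. The flow equations below are of the kind introduced by Fisher [16].

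**Lemma 7.** *After decimation up to $t$, the number of surviving spins with value $w$, per original spin, is*
$$\frac{(1-u)^3}{2(1+u)}\,u^{|w|-1},\tag{11}$$
*with $u$ given by (1). The sum of $m^2$ per original spin lies between $ce^t$ and $Ce^t$.*

*Proof.* Consider decimation up to a scale $\Gamma$, and define three quantities.

- A *spin word* is a finite chain that begins and ends with a spin, and reduces to one spin without forming a singlet at either end. Let $U(w)$ be the sum of the probabilities of all spin words with outcome $w$.
- A *bond word* begins and ends with a spacing, and reduces to one spacing $d>\Gamma$ without its current first or last spacing being selected. Let $B(d)$ be the corresponding density.
- Let $z$ be the probability that the current first spacing of a half-infinite chain is never selected.

Alternating spin and bond words evolve independently, and every configuration has a unique decomposition into them. The density in (11) is therefore $z^2U(w)$.

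Put $b=B(\Gamma)$, $\ a=b\sum_wU(w)$ and $\sigma=(U*U)(0)$. Decomposing each word at its last step gives the exact equations
$$\partial_\Gamma U(w)=b\,(U*U)(w)\quad(w\ne0),\qquad\partial_\Gamma z=-az,$$
$$\partial_\Gamma B(d)=b\sigma\int_\Gamma^dB(d')\,B(d+\Gamma-d')\,dd' .$$
Initially $U(\pm1)=\frac12$, $B=2e^{-2d}$ and $z=1$.

Let $u(0)=0$ and $u'=(1-u)/(1+u)$, which integrates to (1). We claim that
$$U(w)=\frac{u^{|w|-1}}{2(1-u^2)},\qquad B(d)=be^{-a(d-\Gamma)},\qquad a=\frac2{1+u},\qquad b=2z=2(1-u)^2 .$$
Indeed, for $w\ge1$ the convolution square of $u^{|w|-1}\mathbf 1_{w\neq0}$ is $(w-1)u^{w-2}+2u^w/(1-u^2)$, which verifies the first equation. At $w=0$ it is $2/(1-u^2)$, so $\sigma=\frac12(1-u^2)^{-3}$. The equation for $B$ reduces to $b'=-ab$ and $a'=-b^2\sigma$. Both hold, and the first is also the equation for $z$.

The true weights $U$ and $B$ arise by iterating the integral form of their equations, so this nonnegative solution bounds them. Gronwall's inequality then gives equality. This proves (11).

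Now let $U_p$ be the total weight of spin words, each multiplied by $m^p$. In a merger $m\le m_1+m_2$, so
$$U_1'\le2aU_1,\qquad U_2'\le2aU_2+2bU_1^2 .$$
Thus $z^2U_1\le1$ and $(z^2U_2)'\le4/(1-u)^2\le4e^{\Gamma+1}$. This is the upper bound.

For the lower bound use $m\ge\kappa(w)(m_1+m_2)$. The distribution $q=U/U_0$ has maximum $(1-u)/2\le e^{-\Gamma/2}$. By the Schwarz inequality, for every $w'$,
$$\sum_vq(v)\,[1-\kappa(w'+v)]\le Ce^{-\Gamma/4}.$$
Hence $U_1'\ge2a(1-Ce^{-\Gamma/4})U_1$, so $z^2U_1\ge c$. Since $z^2U_0\le e^{-\Gamma}$, we get $z^2U_2\ge(z^2U_1)^2/(z^2U_0)\ge ce^\Gamma$. ∎

*Proof of the Theorem.* Fix a large $K>t$. Sever the ladder in the middle of every vacancy-free stretch longer than $K/x$, and call the pieces *blocks*. Put $\rho=K/(8x)$. We choose $K$ so large that $\beta e^{-c\rho}$ is exponentially small in $1/x$.

The entropy lies between $\mathcal S_2$ and $\mathcal S_{1/2}$. In both, the term $\beta f$ of Lemma 2(a) cancels. They are therefore additive over blocks, with an error $o(1)$ per block.

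For the susceptibilities, (4) writes $(X,X)$ as a sum over sites $i$ of expected contributions from the loop $\gamma_i$ through $(i,0)$. Each contribution is at most $|\gamma_i|/4\beta$ in modulus. Except with probability $C\beta\rho e^{-c\rho}$, Lemma 1 gives the following.

- If $i$ is within $2\rho$ of a severed bond, then $|\gamma_i|\le C\rho^2$.
- Otherwise $\gamma_i$ can be coupled to be the same in the severed and unsevered ladders. Here $\Lambda$ is the band formed by the block without its end zones.

On the exceptional event, the contribution is bounded by the spatial extent of $\gamma_i$. Each further long stretch is crossed with conditional probability below $\frac12$, so this extent has averaged second moment $O(x^{-2})$. By the Schwarz inequality, severing changes $T\chi$ and $T\chi_{\rm st}$ by an amount exponentially small in $1/x$.

By the ergodic theorem, each quantity per site is therefore $x(1+o(1))$ times its mean per block, divided by $\mathbb E n$, up to $o(x)$. Here $n$ is the number of depleted rungs in a block, and it has exponential tails uniformly in $x$.

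Blocks with an empty rung have vanishing probability. The rescaled data of a block converge in law to those of the limiting chain cut at the spacings above $K$. By Skorokhod's theorem we may take this convergence to be almost sure. The limiting spacings and $t$ are almost surely rationally independent, so (9) and (10) apply.

Lemma 2(b) makes $\mathcal S_{1/2}$, $(M,M)$ and $(N,N)$ uniformly integrable. Blocks longer than $\beta/8$ are so rare that the trivial bound $O(L^2)$ suffices for them. We may thus take expectations in (9) and (10).

Cutting at spacings above $K>t$ does not affect decimation up to $t$, so Lemma 7 applies. It gives (3) and the entropy in (2), and
$$\frac{T\chi}x\to\frac{(1-u)^3}{12(1+u)}\sum_{w\ge1}w(w+2)\,u^{w-1}=\frac{3-u}{12(1+u)} .\qquad\blacksquare$$

The limit of $T\chi/x$ decreases monotonically from $1/4$ at $t=0$ to $1/12$ at $t=\infty$, the two values proposed in [1]. For large $t$ the limit of $s/x$ behaves as $te^{-t}/(4e)$. The entropy per impurity thus tends to zero while one third of the free Curie weight survives, which is the coexistence observed in [2].

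Since $e^t\simeq T^{-x\xi}$, (3) says that $\chi_{\rm st}$ is of order $xT^{-1-x\xi}$. In this regime it grows faster than $1/T$. This agrees qualitatively with [3], whose exponent concerns the different limit $T\to0$ at fixed $x$.

The midpoint $T\chi=x/6$ occurs at $u=1/3$, that is, at
$$x_{\rm c}(T)\simeq\frac{2\ln\frac32-\frac13}{\xi\ln(J_\perp/T)}\approx\frac{0.478}{\xi\ln(J_\perp/T)} .$$
Inserting the isotropic value $\xi\approx3.19$ and $T=0.01J_\perp$ gives $x_{\rm c}\approx0.033$, close to the value 0.04 of [2]. This comparison is an extrapolation outside the range of the theorem.

In summary, for $J<J_\perp/2$ we have derived the dilute-limit susceptibility and entropy of the randomly depleted ladder exactly, and its staggered susceptibility up to constant factors. All three are governed by the single variable $x\xi\ln(J_\perp/T)$, so the crossover concentration vanishes logarithmically with temperature. Extending the proof to the isotropic ladder remains open.
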